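\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\newcommand{\betti}{b^{(2)}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\vN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bG}{\bar{G}}
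\newcommand{\bX}{\bar{X}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\normal}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Kazhdan groups of every dimension with \\ prescribed $\ell^2$-Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which sequences of $\ell^2$-Betti numbers occur, in each rational cohomological dimension, among infinite lacunary hyperbolic groups with property $(T)$, and we realise all of them by simple groups. In dimension $d \geq 3$, the $\ell^2$-Betti numbers in degrees $2$ to $d$ can be chosen freely in $[0,\infty]$. In dimension $2$, the second $\ell^2$-Betti number takes every positive value and never vanishes. The main tool is a procedure that enlarges the cell stabilisers of a hyperbolic group without changing the quotient complex.
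\end{abstract}

\section{Introduction}

Countable groups with prescribed $\ell^2$-Betti numbers can be assembled from direct and free products \cite{CG}. This method is not available for simple groups, or for groups with property $(T)$. Fournier-Facio and Sauer \cite[Theorem A]{FFS} recently proved that every positive real is nevertheless the second $\ell^2$-Betti number of a simple, lacunary hyperbolic group with property $(T)$. Their groups are quotients of a lattice acting on the octonionic hyperbolic plane, and have cohomological dimension $16$ once two primes are inverted. The $\ell^2$-Betti numbers in degrees $4$ to $16$ are determined only through their alternating sum.

We show that the dimension and the entire sequence of $\ell^2$-Betti numbers can be prescribed, and that one prime is enough. Following \cite{FFS}, a group $G$ has \emph{cohomological dimension $d$ modulo $p$} if $\cd_R(G) = d$ for all non-zero unital rings $R$ in which $p$ is a unit.

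\begin{thmA}
\label{main}
Let $p$ be a prime, let $d \in \{2, 3, \ldots\} \cup \{\infty\}$, and let $(x_n)_{n \geq 2}$ be a sequence in $[0, \infty]$ with $x_n = 0$ for all $n > d$. If $d = 2$, assume that $x_2 > 0$. Then there is an infinite group $G$ such that:
\begin{enumerate}
    \item $G$ is simple, lacunary hyperbolic, and has property $(T)$;
    \item $G$ has cohomological dimension $d$ modulo $p$;
    \item $\betti_n(G) = x_n$ for every $n \geq 2$.
\end{enumerate}
\end{thmA}

The theorem of Fournier-Facio and Sauer is recovered by taking $d = 16$, $x_2 = x$, $x_{16} = 1$ and all other terms zero. Taking $d = 2$ instead realises every positive real in the lowest possible dimension. The one case left out by Theorem~\ref{main} does not occur.

\begin{thmA}
\label{obstruction}
Let $G$ be an infinite lacunary hyperbolic group with property $(T)$. If $\cd_\Q(G) \leq 2$, then $\betti_2(G) > 0$.
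\end{thmA}

Together, these results solve the realisation problem for this class of groups.

\begin{corA}
\label{classification}
Let $d \in \N \cup \{\infty\}$ and let $(x_n)_{n \geq 0}$ be a sequence in $[0,\infty]$. The following are equivalent.
\begin{enumerate}
    \item There is an infinite lacunary hyperbolic group $G$ with property $(T)$ such that $\cd_\Q(G) = d$ and $\betti_n(G) = x_n$ for all $n$.
    \item There is such a group that is moreover simple.
    \item We have $d \geq 2$, $x_0 = x_1 = 0$, $x_n = 0$ for $n > d$, and $x_2 > 0$ in case $d = 2$.
\end{enumerate}
\end{corA}

\begin{proof}
Theorem~\ref{main} gives $(3) \Rightarrow (2)$, and $(2) \Rightarrow (1)$ is trivial. Assume (1). Then $x_0 = 0$ because $G$ is infinite, $x_1 = 0$ by \cite[Corollary 6]{BV}, and homology vanishes above degree $d$. A group with $\cd_\Q \leq 1$ acts on a tree with finite stabilisers \cite{dunwoody}, which an infinite Kazhdan group cannot do. The last condition is Theorem~\ref{obstruction}.
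\end{proof}

Uncountable families of pairwise non-measure equivalent Kazhdan groups were found by Fournier-Facio--Sun \cite{FFSun} and Ioana--Tucker-Drob \cite{ITD}, and in rational dimension $16$ in \cite{FFS}. We obtain them from dimension $3$ onwards.

\begin{corA}
\label{ME}
For every prime $p$ and every $d \geq 3$, there are continuum many pairwise non-measure equivalent simple Kazhdan groups of cohomological dimension $d$ modulo $p$.
\end{corA}

\begin{proof}
Take $x_3 = 1$ and let $x_2$ vary. Measure equivalent groups have proportional sequences of $\ell^2$-Betti numbers \cite{gaboriau}.
\end{proof}

Like those of \cite{FFS, FFSun}, our groups are limits of small cancellation quotients in the tradition of Olshanskii \cite{olshanskii}, and each new relation is controlled by the Cohen--Lyndon property \cite{sun, PS}. The exact computation in \cite{FFS} rests on a higher version of property $(T)$ for the initial lattice. We use no such vanishing theorem. Instead, we make $G$ act on an acyclic complex in which all unwanted simplices have infinite, locally finite stabilisers. As observed by Cheeger and Gromov \cite{CG}, such simplices are invisible to $\ell^2$-homology. The $\ell^2$-Betti numbers are then read off from the stabilisers of the remaining simplices.

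The new ingredient is Theorem~\ref{enlarge}. Given a hyperbolic group acting on a contractible complex, it multiplies the order of a chosen stabiliser by $p$, while preserving hyperbolicity, contractibility and the quotient complex. It is inspired by the simplices of finite groups of Januszkiewicz--\'Swi\k{a}tkowski \cite{JS}, and by their $p$-group version \cite{ABJLMS}. In our situation the complex satisfies no local curvature condition, so we argue on a large scale, using finite groups without short coset cycles in the sense of Otto \cite{otto, otto2}.

Theorem~\ref{obstruction} has an independent proof. A counterexample would satisfy an identity in the $K$-theory of its reduced $C^*$-algebra. We lift this identity to a hyperbolic group, where it contradicts the work of Lafforgue \cite{lafforgue} and Mineyev--Yu \cite{MY}. We do not know whether Theorem~\ref{obstruction} remains true without lacunary hyperbolicity.

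\section{Homology and \texorpdfstring{$\ell^2$}{l2}-Betti numbers}

The prime $p$ is fixed throughout, and $\N$ contains $0$. We write $\vN(G)$ for the group von Neumann algebra and $\dim$ for L\"uck's dimension of $\vN(G)$-modules, so that $\betti_n(G) = \dim H_n(G; \vN(G))$. The dimension is additive on short exact sequences and on arbitrary direct sums, and for a subgroup $H \leq G$ we have
\begin{equation}
\label{eq:dim}
\dim \bigl(\vN(G) \otimes_{\C[G]} \C[G/H]\bigr) = |H|^{-1},
\end{equation}
which is $0$ if $H$ is infinite. See \cite[Chapter 6]{luck} for these facts.

When $G$ acts on a simplicial complex $X$, we denote the stabiliser of a simplex $\tau$ by $G_\tau$. The simplices with infinite stabiliser form a subcomplex $X^\infty$.

\begin{proposition}
\label{homology}
Let $G$ be a countable group acting on an acyclic simplicial complex $X$. Suppose that each $G_\tau$ is a locally finite $p$-group that fixes $\tau$ pointwise. Let $R$ be a ring in which $p$ is a unit.
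\begin{enumerate}
    \item For every right $R[G]$-module $M$, we have $H_n(G; M) \cong H_n(M \otimes_{R[G]} C_*(X; R))$.
    \item If $X$ has dimension at most $d < \infty$ and its $d$-simplices have finite stabilisers, then $\cd_R(G) \leq d$.
    \item $\betti_n(G) = \dim H_n\bigl(\vN(G) \otimes_{\C[G]} C_*(X, X^\infty; \C)\bigr)$ for all $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
The module $C_n(X;R)$ is a direct sum of modules $R[G/G_\tau]$. If $G_\tau$ is finite, then $R[G/G_\tau]$ is projective. In general it is the colimit of a sequence of projective modules, hence flat and of projective dimension at most $1$. So $C_*(X;R)$ is a flat resolution of $R$, which gives (1). In the setting of (2), the module $C_n(X;R)$ has projective dimension at most $d - n$ for all $n \leq d$, so $R$ has projective dimension at most $d$. Finally, all terms of $\vN(G) \otimes_{\C[G]} C_*(X^\infty;\C)$ have dimension zero by \eqref{eq:dim}. Hence (3) follows from (1) and the long exact sequence of the pair.
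\end{proof}

\section{Finite \texorpdfstring{$p$}{p}-groups without short coset cycles}

A \emph{coset cycle} of length $m \geq 4$ is a family of cosets $(C_i)_{i \in \Z/m}$ such that $C_i$ meets $C_{i+1}$, and $C_i$ is disjoint from $C_j$ whenever $j \notin \{i-1, i, i+1\}$. Otto constructed finite groups in which the subgroups spanned by subsets of the generators have no short coset cycles \cite{otto, otto2}, and closely related $p$-groups appear in \cite[Section 3]{ABJLMS}. We give a direct proof of the version that we need. It replaces Otto's permutation actions by unipotent representations.

\begin{proposition}
\label{groups}
Let $S$ be a set and let $N \geq 4$. There is a group $K$, generated by elements $a_s$ $(s \in S)$ of order $p$, with the following properties. For finite $T \subset S$ write $K_T \coloneqq \langle a_s : s \in T \rangle$, and call the left cosets of these subgroups \emph{standard}.
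\begin{enumerate}
    \item Every permutation of $S$ induces an automorphism of $K$.
    \item Each $K_T$ is a finite $p$-group, and $K_T \cap K_U = K_{T \cap U}$.
    \item Finitely many standard cosets that meet pairwise have a common element.
    \item There is no cycle of standard cosets of length $m$ with $4 \leq m \leq N$.
\end{enumerate}
\end{proposition}

By (2), for each $k \in K$ there is a smallest finite set $T$ with $k \in K_T$. We denote it by $\supp(k)$.

\begin{proof}
For $T \subset S$, let $F_T$ be the free product of the groups $\langle a_s \mid a_s^p \rangle$, $s \in T$, and let $\rho_T \colon F_S \to F_T$ be the retraction killing the other generators. For a group $M$ put $\Phi(M) \coloneqq M^p[M,M]$. We define normal subgroups $Z_T \trianglelefteq F_T$ for finite $T$, by induction on $|T|$. If $|T| \leq 1$, then $Z_T \coloneqq 1$. Otherwise, let
\[M_T \coloneqq \{ f \in F_T : \rho_U(f) \in Z_U \text{ for all } U \subsetneq T \},\]
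and let $Z_T$ be the normal subgroup of $F_T$ generated by $\Phi^N(M_T)$ and the groups $Z_U$, $U \subsetneq T$. The directed union $Z$ of the $Z_T$ is normal in $F_S$. We set $K \coloneqq F_S/Z$, and (1) is clear.

By induction $F_T/Z_T$ is a finite $p$-group. Indeed, $F_T/M_T$ embeds in $\prod_{U \subsetneq T} F_U/Z_U$, so $M_T$ has $p$-power index and is finitely generated, and then $M_T/\Phi^N(M_T)$ is a finite $p$-group too. Next, we have $\rho_U(Z_T) \subset Z_{T \cap U}$ for all finite $T, U$. This is clear if $T \subset U$ or $|T| \leq 1$. Otherwise $\rho_U(M_T) \subset Z_{T \cap U}$ by definition, and $\rho_U(Z_{T'}) \subset Z_{T' \cap U} \subset Z_{T \cap U}$ for $T' \subsetneq T$ by induction. Therefore $K_T = F_T/Z_T$, and $\rho_T$ descends to a retraction $K \to K_T$. In particular $a_s$ has order $p$. Since $\rho_T \rho_U = \rho_{T \cap U}$, we obtain (2).

For (3), note that if a standard coset $C$ meets $K_T$, then $\rho_T(C) \subset C$: we can write $C = kK_U$ with $k \in K_T$, and then $\rho_T(C) = kK_{T \cap U}$. Now let $C_1, \ldots, C_m$ meet pairwise. After translating, $C_m = K_T$. By induction there is $z \in C_1 \cap \dots \cap C_{m-1}$, and $\rho_T(z)$ lies in all $m$ cosets.

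\medskip

For (4), suppose that $C_1, \ldots, C_m$ is a coset cycle with $4 \leq m \leq N$, where $C_i$ is a coset of $K_{T_i}$. We will build a representation of $K$ in which the cycle does not close up. In the rest of the proof, linear maps act on the right.

Let $W_i$ be the $\F_p$-vector space with basis $C_i$, and let $W \coloneqq W_1 \oplus \dots \oplus W_m$. The components of $w \in W$ are denoted $w_i$. Let $\pi$ be the representation of $K$ on $W$ in which $k$ acts on $C_i$ by right multiplication by $\rho_{T_i}(k)$, and write $\pi_s \coloneqq \pi(a_s)$. For $1 \leq i < m$, let $e_i \colon W_i \to W_{i+1}$ send $z \in C_i$ to $z$ if $z \in C_{i+1}$, and to $0$ otherwise. We extend $e_i$ by zero on the other summands, and interpret terms whose index is out of range as zero. Observe that
\begin{equation}
\label{eq:e}
e_{i-1} e_i = 0, \qquad \text{and} \qquad e_i \pi_s = \pi_s e_i \ \text{ for } s \in T_i \cap T_{i+1}.
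\end{equation}
The first identity holds since $C_{i-1} \cap C_{i+1} = \emptyset$, and the second since right multiplication by $a_s$ preserves both $C_i$ and $C_{i+1}$. Define
\[\alpha_s \coloneqq \pi_s + \sum_{i=1}^{m-1} c_i(s), \qquad c_i(s) \coloneqq \begin{cases} e_i \pi_s - \pi_s e_i & \text{if } s \in T_{i+1}, \\ 0 & \text{otherwise.} \end{cases}\]
Each $\alpha_s$ is block triangular, with the same diagonal blocks as $\pi_s$. Define also $\phi_i \colon W \to W_i$ by $\phi_i(w) \coloneqq w_i + w_{i-1}e_{i-1}$.

Let $s \in T_i$. Then $c_i(s) = 0$ by \eqref{eq:e}. So $\alpha_s$ preserves $W_1 \oplus \dots \oplus W_i$, and it agrees with $\pi_s$ on $W_i$. Moreover $c_{i-2}(s) e_{i-1} = 0$: either $s \notin T_{i-1}$, or $\pi_s$ commutes with $e_{i-1}$ and we can use $e_{i-2}e_{i-1} = 0$. Therefore
\begin{equation}
\label{eq:phi}
\phi_i(w \alpha_s) = w_i \pi_s + w_{i-1}(e_{i-1}\pi_s - \pi_s e_{i-1}) + w_{i-1} \pi_s e_{i-1} = \phi_i(w)\pi_s \qquad (s \in T_i).
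\end{equation}

We claim that $a_s \mapsto \alpha_s$ defines a representation $\alpha$ of $K$. Let $T \subset S$ be finite and non-empty, let $I \coloneqq \{i : T \subset T_i\}$, and let $W_I \coloneqq \bigoplus_{i \in I} W_i$. The subspace $W_I$ is invariant under the $\alpha_s$ with $s \in T$. The map $(\phi_i)_{i \in I} \colon W \to W_I$ commutes with these operators by \eqref{eq:phi}, and its restriction to $W_I$ is unitriangular, hence bijective. So
\[W \cong W_I \oplus W/W_I,\]
compatibly with the $\alpha_s$, $s \in T$. If $T = \{s\}$, then all $c_i(s)$ take values in $W_I$, so $\alpha_s$ is trivial on $W/W_I$. Thus $\alpha_s^p = 1$, and $\alpha$ is defined on $F_S$. Now let $|T| \geq 2$. On $W_I$ the group $F_T$ acts via $\pi$, so $\Phi^N(M_T)$ acts trivially there. The module $W/W_I$ has a filtration whose factors are the $W_i$ with $i \notin I$. On such a factor $F_T$ acts through $K_{T \cap T_i}$, where $T \cap T_i \subsetneq T$, so $M_T$ acts trivially. There are at most $N$ factors and the characteristic is $p$, so $\Phi^N(M_T)$ acts trivially on $W/W_I$, hence on $W$. By induction on $|T|$, every $Z_T$ acts trivially. This proves the claim.

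Choose $z_i \in C_i \cap C_{i+1}$ for $1 \leq i < m$, and $z_0 = z_m \in C_m \cap C_1$. The elements $k_i \coloneqq z_{i-1}^{-1} z_i \in K_{T_i}$ satisfy $k_1 \cdots k_m = 1$. Let $w^0$ be the basis vector $z_0 \in W_1$, and let $w^i \coloneqq w^{i-1} \alpha(k_i)$. We show by induction on $i \geq 1$ that
\[w^i \in W_1 \oplus \dots \oplus W_i \qquad \text{and} \qquad \phi_i(w^i) = z_i.\]
This is clear for $i = 1$. If it holds for $i-1$, then $\phi_i(w^{i-1}) = \phi_{i-1}(w^{i-1}) e_{i-1} = z_{i-1}$ by \eqref{eq:e}. So $\phi_i(w^i) = z_{i-1}k_i = z_i$ by \eqref{eq:phi}, and the first assertion holds because $\alpha(k_i)$ preserves $W_1 \oplus \dots \oplus W_i$. In particular $\phi_m(w^m) \neq 0$. But $w^m = w^0$ lies in $W_1$, on which $\phi_m$ vanishes. This contradiction proves (4).
\end{proof}

\section{Enlarging stabilisers in hyperbolic groups}

We will keep track of a complex along with each hyperbolic group in the construction.

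\begin{definition}
A \emph{pair} $(G,X)$ consists of a non-elementary hyperbolic group $G$ whose only finite normal subgroup is trivial, and a contractible simplicial $G$-complex $X$ with finitely many orbits of simplices, such that each $G_\tau$ is a finite $p$-group fixing $\tau$ pointwise.

A \emph{morphism} $(G,X) \to (G',X')$ consists of a homomorphism that is injective on each $G_\tau$, and an equivariant simplicial map that is injective on each simplex and on the set of orbits of simplices. A simplex of $X'$ is \emph{old} if its orbit comes from $X$, and \emph{new} otherwise. We require in addition that no old simplex of dimension at least $2$ be a face of a new simplex.
\end{definition}

Morphisms are closed under composition, and we use the same letter for a simplex and for its image. In a pair, $X$ is locally finite, finite-dimensional and quasi-isometric to $G$. Recall that a subgroup of a hyperbolic group is \emph{suitable} if it is non-elementary and normalises no finite subgroup other than the trivial one.

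\begin{theorem}
\label{enlarge}
Let $(G,X)$ be a pair and let $\sigma$ be a simplex of $X$. There is a morphism of pairs $(G,X) \to (G',X')$ without new simplices, such that:
\begin{enumerate}
    \item $G \to G'$ is split injective, and its image is suitable;
    \item $|G'_\sigma| = p\,|G_\sigma|$;
    \item $G'_\tau = G_\tau$ for every simplex $\tau$ of $X$ that is not contained in a translate of $\sigma$.
\end{enumerate}
\end{theorem}

The proof occupies this section. It depends on an integer $N \geq 4$, which will be chosen in Proposition~\ref{global}.

\subsection{The construction}

Let $S$ be the $G$-orbit of $\sigma$, and let $K$ be the group that Proposition~\ref{groups} associates to $S$ and $N$. The action of $G$ on $S$ defines a semidirect product $\hG \coloneqq K \rtimes G$. For a simplex $\tau$ of $X$, let $S(\tau) \coloneqq \{ s \in S : \tau \subset s\}$. This is a finite set, and $S(\tau) = \bigcap_{v \in \tau} S(v)$.

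We apply the basic construction of \cite[Chapter 5]{davis} to these data. Explicitly, $\hX$ is the simplicial complex whose vertices are the pairs $(kK_{S(v)}, v)$, for $k \in K$ and $v$ a vertex of $X$, and whose simplices are the sets
\[k\tau \coloneqq \{ (kK_{S(v)}, v) : v \in \tau \}, \qquad k \in K, \ \tau \text{ a simplex of } X.\]
The group $\hG$ acts on $\hX$, with $K$ multiplying the first coordinate and $G$ acting on both. We identify $X$ with the subcomplex given by $k = 1$, and call its translates $kX$ \emph{chambers}. The following facts are immediate from Proposition~\ref{groups}(2).
\begin{itemize}
    \item The inclusion $X \to \hX$ induces a bijection on orbits of simplices. The stabiliser $\hG_\tau = K_{S(\tau)} \rtimes G_\tau$ is a finite $p$-group fixing $\tau$ pointwise.
    \item Chambers are full subcomplexes. If $k \neq k'$, then $kX \cap k'X$ is the $k$-translate of the intersection of the simplices $s \in \supp(k^{-1}k')$. So two distinct chambers meet in a simplex or not at all, and the stabiliser of the chamber $X$ is $G$.
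    \item $\hX$ is connected, since $X$ meets $a_sX$ for every $s \in S$.
\end{itemize}

Let $X'$ be the universal cover of $\hX$. Let $G'$ be the group of pairs consisting of an element of $\hG$ and a lift of its action to $X'$, so that there is an exact sequence
\[1 \to \pi_1(\hX) \to G' \to \hG \to 1.\]
Chambers are simply connected, so they lift to $X'$, and we call their lifts chambers as well. The stabiliser in $G'$ of a simplex or chamber maps isomorphically onto the stabiliser in $\hG$ of its image. Fixing a lift of $X$ therefore gives compatible embeddings $X \to X'$ and $G \to G'$.

\subsection{Small subcomplexes}

For a set of vertices $V$ in a simplicial complex, $[V]$ denotes the full subcomplex on $V$. We say that $V$ \emph{splits} if it has proper subsets $V_1, V_2$ such that $[V] = [V_1] \cup [V_2]$, and $[V_1 \cap V_2]$ is a simplex or is empty.

\begin{lemma}
\label{split}
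A set $V$ of at most $N$ vertices of $\hX$ lies in a chamber or splits.
\end{lemma}

\begin{proof}
Consider the auxiliary graph on $V$ in which distinct vertices $(C,v)$ and $(C',v')$ are adjacent when $C \cap C' \neq \emptyset$. By Proposition~\ref{groups}(3), its cliques are exactly the subsets of $V$ that lie in a chamber. By Proposition~\ref{groups}(4), it has no induced cycle of length at least $4$, that is, it is chordal. Assume that $V$ is not a clique. By the running intersection property of chordal graphs \cite{BP}, the maximal cliques can be listed as $B_1, \ldots, B_l$, with $l \geq 2$, so that
\[B_l \cap (B_1 \cup \dots \cup B_{l-1}) \subset B_j \quad \text{for some } j < l.\]
Let $V_1 \coloneqq B_1 \cup \dots \cup B_{l-1}$ and $V_2 \coloneqq B_l$. These are proper subsets of $V$, since $B_l \not\subset B_j$ and $V$ is not a clique. Each simplex of $[V]$ lies in a chamber, hence in some $B_i$, so $[V] = [V_1] \cup [V_2]$. The cliques $B_j$ and $B_l$ lie in chambers, which are distinct by maximality. Both chambers contain $V_1 \cap V_2$, so this set is empty or spans a simplex.
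\end{proof}

The \emph{area} of an edge loop is the least number of triangles in a van Kampen diagram for it. As $X$ is simply connected and $G$ is hyperbolic, there is $A \geq 1$ such that every loop of length $L$ in $X$ has area at most $AL$.

\begin{lemma}
\label{loops}
Every edge loop of length $L \leq N$ in $\hX$, or in $X'$, is null-homotopic and has area at most $3AL$.
\end{lemma}

\begin{proof}
Diagrams lift to covers, so it is enough to consider $\hX$. We prove the bound $3A(L-2)$ by induction on $L \geq 2$, the case $L = 2$ being trivial. If the loop repeats a vertex, or if two non-consecutive vertices are adjacent, then it decomposes into two shorter loops whose lengths satisfy $L_1 + L_2 \leq L + 2$, and we are done by induction. Otherwise it is an induced cycle. Removing pairwise adjacent vertices from an induced cycle does not disconnect it, so its vertex set does not split. By Lemma~\ref{split} the loop lies in a chamber, where it has area at most $AL \leq 3A(L-2)$.
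\end{proof}

Let the \emph{size} of an integral simplicial chain be the number of vertices in its support.

\begin{lemma}
\label{cycles}
There is a non-decreasing function $\theta \colon \N \to \N$, independent of $N$, such that for all $q \geq 1$ and $m \leq N$, every $q$-cycle in $X'$ of size at most $m$ bounds a chain of size at most $\theta(m)$.
\end{lemma}

\begin{proof}
There are finitely many $G$-orbits of connected subcomplexes of $X$ with at most $m$ vertices, and each of these subcomplexes is null-homotopic in a larger finite subcomplex. Let $\theta_0(m)$ bound the number of vertices of the latter. Set $\theta(0) \coloneqq 0$ and $\theta(m) \coloneqq \max\{\theta_0(m), 2\theta(m-1)\}$. We argue by induction on $m$. Let $z$ be a $q$-cycle with vertex set $V$, where $|V| \leq m$.

If $[V]$ is disconnected, then $V$ splits. If it is connected, any two of its vertices are joined by a path of length at most $N-1$. Loops of length at most $N$ in $\hX$ lift to loops by Lemma~\ref{loops}, so the covering map neither identifies two vertices of $V$ nor creates an edge between them. It therefore maps $[V]$ isomorphically onto a full subcomplex of $\hX$, to which Lemma~\ref{split} applies. In conclusion, either $[V]$ is connected and lies in a chamber of $X'$, or $V$ splits.

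In the first case, $z$ bounds a chain of size at most $\theta_0(m)$. In the second case, write $z = z_1 + z_2$ with $z_i$ a chain in $[V_i]$. Then $\partial z_1 = -\partial z_2$ is a reduced cycle in $[V_1 \cap V_2]$, so it equals $\partial y$ for a chain $y$ in $[V_1 \cap V_2]$. The cycles $z_1 - y$ and $z_2 + y$ have size at most $m-1$, so their sum $z$ bounds a chain of size at most $2\theta(m-1)$.
\end{proof}

\subsection{From local to global}

We use the following form of Gromov's local-to-global principle.

\begin{theorem}[{\cite[6.8.M]{gromov}, \cite{papasoglu}}]
\label{local global}
For every $C \geq 1$ there exist $N_0$ and $\delta$ with the following property. If $Y$ is a simply connected simplicial complex in which every loop of length $L \leq N_0$ has area at most $CL$, then the $1$-skeleton of $Y$ is $\delta$-hyperbolic.
\end{theorem}

The usual formulation, see also \cite[Appendix A]{ollivier}, reads as follows. If $k$ is a positive integer and all loops with $k^2/2 \leq \Area \leq 240k^2$ satisfy $L^2 \geq 2 \cdot 10^4 \Area$, then all loops with $\Area \geq k^2$ satisfy $\Area \leq kL$. This hypothesis holds as soon as $k \geq 200C$ and $N_0^2 \geq 2 \cdot 10^4 \cdot 240k^2$. The resulting linear isoperimetric inequality bounds $\delta$ in terms of $k$ \cite[Theorem III.H.2.9]{BH}.

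\begin{proposition}
\label{global}
If $N$ is large enough, then $X'$ is contractible and its $1$-skeleton is hyperbolic.
\end{proposition}

\begin{proof}
Let $N_0$ and $\delta$ be given by Theorem~\ref{local global} for $C = 3A$, and fix an integer $r \geq 4\delta + 6$. Define $n_1 \coloneqq r+1$ and
\[n_q \coloneqq \max\bigl\{ q+1, \ \theta\bigl((q+1)n_{q-1}\bigr) \bigr\} \qquad (q \geq 2).\]
None of these numbers depends on $N$. So we may choose $N \geq N_0$ such that $N \geq (q+1)n_{q-1}$ for $2 \leq q \leq \dim X + 1$.

By Lemma~\ref{loops} the $1$-skeleton of $X'$ is $\delta$-hyperbolic. Hence the Rips complex $P$ with parameter $r$ on the vertex set of $X'$ is contractible \cite[Proposition III.$\Gamma$.3.23]{BH}. It contains $X'$ as a subcomplex. We construct a chain map $f \colon C_q(P) \to C_q(X')$ in degrees $q \leq \dim X + 1$, which is the identity on $C_q(X')$, and sends each simplex of dimension $q \geq 1$ to a chain of size at most $n_q$. An edge is sent to a geodesic between its endpoints. If $q \geq 2$ and $\Delta$ is a $q$-simplex outside $X'$, then $f(\partial \Delta)$ is a cycle of size at most $(q+1)n_{q-1} \leq N$, and we let $f(\Delta)$ be a filling given by Lemma~\ref{cycles}.

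Every cycle $z$ of positive degree in $X'$ bounds a chain $y$ in $P$, and then $z = f(z) = \partial f(y)$. So $X'$ is acyclic. Being simply connected, it is contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{enlarge}]
Choose $N$ as in Proposition~\ref{global}. The orbits of simplices of $X'$ correspond to those of $X$, and $G'_\tau \cong K_{S(\tau)} \rtimes G_\tau$. Since $S(\sigma) = \{\sigma\}$, this gives (2) and (3). The action on $X'$ is proper and cocompact, so $G'$ is hyperbolic. The composition $G' \to \hG \to G$ is a retraction.

Let $E \leq G'$ be a finite subgroup normalised by $G$. Its image under the retraction is a finite normal subgroup of $G$, hence trivial. So the image of $E$ in $\hG$ lies in $K$. The union of the supports of its elements is a finite $G$-invariant subset of the infinite orbit $S$, hence it is empty. Thus $E \leq \pi_1(\hX)$. This group acts freely on a finite-dimensional contractible complex, so it is torsion-free, and $E = 1$. We have shown that $G$ is suitable. In particular $G'$ is non-elementary and has no non-trivial finite normal subgroup, so $(G',X')$ is a pair.
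\end{proof}

\begin{remark}
Applying Theorem~\ref{enlarge} many times to each orbit of simplices shows that every non-elementary torsion-free hyperbolic group is a retract of a hyperbolic group without non-trivial finite normal subgroups, all of whose $\ell^2$-Betti numbers are as small as we wish.
\end{remark}

\section{Group-theoretic Dehn filling}

The group $G'$ from Theorem~\ref{enlarge} need not inherit property $(T)$ from $G$. We repair this by adding relations until $G$ surjects.

\subsection{Adding relations to a pair}

\begin{proposition}[{\cite[Proposition 4.13]{FFS}}]
\label{filling}
Let $H$ be a suitable subgroup of a hyperbolic group $G$, let $a \in G$, and let $B \subset G$ be finite. There is $g \in aH$ such that:
\begin{enumerate}
    \item $\normal{g}$ is free with basis $\{ugu^{-1} : u \in U\}$, for some transversal $U$ of $\normal{g}$ in $G$;
    \item $\bG \coloneqq G/\normal{g}$ is hyperbolic, and the image of $H$ in $\bG$ is suitable;
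    \item $G \to \bG$ is injective on $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
This is the case $k = 1$ of the cited result, with (1) being the Cohen--Lyndon property. Two points are not part of the statement there, namely that $g$ has infinite order and that $H$ remains suitable. Both follow from its proof. That proof finds $y \in aH$ and $z, w \in H$ freely generating a subgroup $P$, takes $g = yzwz^2w^2 \cdots z^nw^n$, and shows that $\bG$ is hyperbolic relative to the embedded subgroup $\bar P = P/\normal{g}_P$. So $g$ has infinite order. Moreover $\bar P$ is free on the images of $z$ and $w$, and lies in the image of $H$. A finite subgroup normalised by $\bar P$ is centralised by a finite-index subgroup of $\bar P$. By almost malnormality it lies in $\bar P$, so it is trivial.
\end{proof}

\begin{lemma}
\label{relations}
Let $(G,X)$ be a pair, let $H \leq G$ be suitable, let $B, F \subset G$ be finite, and let $t \in G$ have infinite order. There is a morphism of pairs $(G,X) \to (\bG, \bX)$ such that:
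\begin{enumerate}
    \item $G \to \bG$ is surjective, it is injective on $B$, and the image of $t$ has infinite order;
    \item the image of $H$ is suitable and contains the image of $F$;
    \item $G_\tau \to \bG_\tau$ is an isomorphism for every simplex $\tau$ of $X$;
    \item new simplices have dimension at most $2$ and trivial stabilisers.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction we may assume that $F = \{a\}$. Let $\mu$ be the largest order of a stabiliser in $X$. Enlarge $B$ so that it contains $1, t, \ldots, t^\mu$, as well as a conjugate of every element that moves some vertex by distance at most $3$. This is possible because the action is proper and cocompact. Take $g$ and $\bG$ from Proposition~\ref{filling}, so that (2) holds, and let $Q \coloneqq \normal{g}$.

Non-trivial elements of $Q$ move every vertex by at least $4$. So $Y \coloneqq X/Q$ is a simplicial complex covered by $X$, and $\bG$ acts on $Y$ with the same orbits and stabilisers as $G$ on $X$. In particular $Y$ is a classifying space for the free group $Q$. An edge path in $X$ from a vertex $v$ to $gv$ projects to a loop $\gamma = (v_j)_{j \in \Z/L}$ in $Y$, with $L \geq 4$. By Proposition~\ref{filling}(1), its translates $\bar u \gamma$, $\bar u \in \bG$, are freely homotopic to the members of a basis of $\pi_1(Y)$. Let $\bX$ be obtained by attaching a free $\bG$-orbit of discs along these loops. Then $\bX$ is simply connected and acyclic, hence contractible.

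We triangulate the disc attached along $\gamma$ using new vertices $c$ and $w_j$ $(j \in \Z/L)$, and the triangles
\[\{v_j, v_{j+1}, w_j\}, \qquad \{v_{j+1}, w_j, w_{j+1}\}, \qquad \{w_j, w_{j+1}, c\}.\]
Extending equivariantly makes $\bX$ a simplicial complex that contains $Y$ without subdividing it. Each new simplex contains a new vertex, so (3) and (4) hold.

Suppose that the image $\bar t$ of $t$ has finite order. By Smith theory, each Sylow subgroup of $\langle \bar t \rangle$ fixes a point of the finite-dimensional contractible complex $\bX$. So $\langle \bar t \rangle$ is a $p$-group of order at most $\mu$, contrary to the choice of $B$.
\end{proof}

\subsection{The induction step}

From now on, an \emph{$n$-manifold} is a triangulated, closed, connected, oriented hyperbolic manifold of dimension $n$. These exist for all $n \geq 2$ \cite{borel}.

\begin{proposition}
\label{step}
Let $(G,X)$ be a pair, let $B \subset G$ be finite, and let $t \in G$ have infinite order. Each of the three operations below can be carried out by a morphism of pairs $(G,X) \to (\bG,\bX)$ such that $G \to \bG$ is surjective, it is injective on $B$, the image of $t$ has infinite order, and new simplices have trivial stabilisers.
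\begin{enumerate}
    \item[\rm (E)] \emph{Enlarging a stabiliser.} Given a simplex $\sigma$ of $X$, we get $|\bG_\sigma| = p\,|G_\sigma|$. The stabilisers of simplices not contained in a translate of $\sigma$ are unchanged. New simplices have dimension at most $2$.
    \item[\rm (M)] \emph{Adding a manifold.} Given an $n$-manifold $M$, we get a homomorphism $\pi_1(M) \to \bG$ and an equivariant simplicial map $\widetilde M \to \bX$, injective on each simplex, that identifies the simplices of $M$ with distinct orbits of new simplices. All other new simplices have dimension at most $2$. The stabilisers of old simplices are unchanged.
    \item[\rm (S)] \emph{Approaching simplicity.} Given $a, h \in G$ with $h \neq 1$, the image of $a$ lies in the normal closure of the image of $h$. The stabilisers of old simplices are unchanged. New simplices have dimension at most $2$.
\end{enumerate}
In {\rm (M)}, we may take $t$ to be a non-trivial element of $\pi_1(M)$ instead of an element of $G$.
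\end{proposition}

\begin{proof}
For (E), take $(G',X')$ from Theorem~\ref{enlarge}. Then apply Lemma~\ref{relations} to it, with $H = G$ and with $F$ a finite generating set of $G'$.

For (M), let $G' \coloneqq G * \pi_1(M)$, which is hyperbolic. Let $X'$ be the disjoint union of $G' \times_G X$ and $G' \times_{\pi_1(M)} \widetilde M$, together with one free orbit of edges joining a vertex of $X$ to a vertex of $\widetilde M$. Collapsing the copies of $X$ and $\widetilde M$ gives the Bass--Serre tree, so $X'$ is contractible. A finite subgroup of $G'$ normalised by $G$ is centralised by a finite-index subgroup of $G$, so it lies in the free factor $G$, and is trivial. Thus $G$ is suitable and $(G',X')$ is a pair. We conclude with Lemma~\ref{relations} as before, and $t$ can be any element of infinite order in $G'$.

For (S), the subgroup $\normal{h}$ is suitable, as is every non-trivial normal subgroup of $G$ \cite[Lemma 2.4]{osin}. Apply Lemma~\ref{relations} with $H = \normal{h}$ and $F = \{a\}$.
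\end{proof}

\subsection{Lacunary hyperbolic groups}

We will need both directions of the following characterisation, which the reader may take as the definition.

\begin{theorem}[{\cite[Theorem 1.1]{OOS}}]
\label{lacunary}
A finitely generated group is lacunary hyperbolic if and only if it is the colimit of a sequence of epimorphisms $G_0 \to G_1 \to \cdots$ with the following property. With respect to the images of a finite generating set of $G_0$, the group $G_i$ is $\delta_i$-hyperbolic, the map $G_i \to G_{i+1}$ has injectivity radius $r_i$, and $\delta_i = o(r_i)$.
\end{theorem}

Here the \emph{injectivity radius} is the largest radius of a ball on which the map is injective.

\section{Sequences and simple groups}

A simplex is \emph{maximal} if it is not a proper face of any simplex. By the definition of a morphism, a maximal simplex of dimension at least $2$ has maximal image. The $n$-th $\ell^2$-Betti number of our group will be carried by the maximal $n$-simplices.

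\begin{proof}[Proof of Theorem~\ref{main}]
We say that we are in the \emph{degenerate case} if $d < \infty$ and $x_d = 0$. Then $d \geq 3$ by assumption. Let $I$ be the set of integers $n$ with $2 \leq n \leq d$, with $d$ removed in the degenerate case. For $n \in I$, choose a sequence $(k_{n,j})_{j \geq 1}$ in $\N \cup \{\infty\}$ such that
\begin{equation}
\label{eq:series}
\sum_{j \geq 1} p^{-k_{n,j}} = x_n,
\end{equation}
and such that all $k_{n,j}$ are finite if $x_n > 0$. For $0 < x_n < \infty$, such a sequence comes from the non-terminating expansion of $x_n$ in base $p$. For $x_n = \infty$ take all terms equal to $0$, and for $x_n = 0$ take all terms equal to $\infty$.

\medskip
\noindent\emph{The starting point.} There is an infinite hyperbolic group with property $(T)$ that has a finite $2$-dimensional classifying space. Examples are given by random groups at densities between $1/3$ and $1/2$ \cite{zuk, ollivier, KK}. Triangulating and passing to the universal cover, we get a $2$-dimensional pair with trivial stabilisers. Outside the degenerate case, we call it $(G_0, X_0)$, and let $t \in G_0$ be any non-trivial element.

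In the degenerate case, we need $d$-simplices that contribute to the dimension but not to $\betti_d$. Choose a $d$-manifold $M_*$. Its dual graph has a vertex for each $d$-simplex and an edge for each $(d-1)$-simplex, and its fundamental group surjects onto $\pi_1(M_*)$. So we can add one edge to a spanning tree and obtain a subgraph $\Lambda$ whose unique cycle represents a non-trivial element $t \in \pi_1(M_*)$. We apply operation (M) with $M_*$ and $t$ to the pair above, and call the result $(G_0, X_0)$. The orbits of simplices corresponding to the vertices and edges of $\Lambda$ are called \emph{special}. They have dimension at least $d - 1 \geq 2$. Hence, now and after any further morphism, a special simplex is a face of special simplices only.

\medskip
\noindent\emph{The induction.} We use Proposition~\ref{step} to build a sequence of morphisms
\[(G_0, X_0) \to (G_1, X_1) \to \cdots.\]
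Fix a finite generating set of $G_0$, and let $\delta_i \geq 1$ be a hyperbolicity constant of $G_i$ for its image. At step $i$ we take $B$ to be the ball of radius $i\delta_i$ in $G_i$, and we keep the image of $t$ of infinite order.

Every orbit of simplices $\tau$ has trivial stabiliser when it first appears. At that moment we assign to it an \emph{exponent} $k(\tau) \in \N \cup \{\infty\}$:
\begin{itemize}
    \item for $n \in I$, the $j$-th orbit of maximal $n$-simplices to appear has exponent $k_{n,j}$, where the finitely many orbits that appear together are ordered arbitrarily;
    \item special orbits have exponent $0$;
    \item all other orbits have exponent $\infty$.
\end{itemize}
The operations to be performed are as follows:
\begin{itemize}
    \item for each orbit $\tau$, operation (E) at $\tau$, exactly $k(\tau)$ times;
    \item for each $n \in I$, operation (M) with an $n$-manifold, infinitely many times;
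    \item for all $a, h \in G_0$, operation (S) for their images, unless the image of $h$ has already become trivial.
\end{itemize}
The initial list of tasks is countably infinite and each step adds countably many, so a diagonal enumeration reaches every task after finitely many steps. Each use of (M) creates maximal $n$-simplices, so every $k_{n,j}$ is eventually assigned.

\medskip
\noindent\emph{The limit.} Let $G$ be the colimit of the $G_i$. It is a quotient of the initial Kazhdan group, so it has property $(T)$. It is lacunary hyperbolic by Theorem~\ref{lacunary}, and infinite because $t$ has infinite order in it. The operations (S) ensure that every non-trivial element normally generates $G$, so $G$ is simple.

Let $X$ be the colimit of the $X_i$: its vertex set is the colimit of the vertex sets, and its simplices are the images of the simplices of the $X_i$. The maps are injective on each simplex, and two simplices with the same image in $X$ already agree in some $X_i$. So $C_*(X)$ is the colimit of the $C_*(X_i)$, and $X$ is acyclic. The group $G$ acts on $X$. The set of orbits of simplices is the increasing union of those of the $X_i$, and $G_\tau$ is the increasing union of the finite $p$-groups $(G_i)_\tau$. Hence Proposition~\ref{homology} applies. We claim that
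\begin{equation}
\label{eq:orders}
|G_\tau| = p^{k(\tau)} \quad \text{for every simplex } \tau.
\end{equation}
This is clear if $k(\tau) = \infty$. If $k(\tau)$ is finite, then $\tau$ is maximal or special, so every simplex properly containing $\tau$ has exponent $0$. The stabiliser of $\tau$ therefore changes only in the $k(\tau)$ operations (E) at $\tau$ itself, and the claim follows.

\medskip
\noindent\emph{The dimension.} Let $R$ be a non-zero ring in which $p$ is a unit. If $d < \infty$, then $X$ has dimension $d$, and its $d$-simplices have finite exponents, in the degenerate case as well as outside it. So $\cd_R(G) \leq d$ by \eqref{eq:orders} and Proposition~\ref{homology}(2).

Conversely, for every integer $n$ with $2 \leq n \leq d$ we have added an $n$-manifold. The complex $R \otimes_{R[G]} C_*(X;R)$ has one basis element for each orbit of simplices, and the fundamental cycle of the manifold is a non-zero cycle in it. This cycle is supported on maximal simplices, so it is not a boundary. By Proposition~\ref{homology}(1) we get $H_n(G;R) \neq 0$. Thus $\cd_R(G) = d$.

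\medskip
\noindent\emph{The $\ell^2$-Betti numbers.} By \eqref{eq:orders}, the complex $C_*(X, X^\infty; \C)$ has one summand $\C[G/G_\tau]$ for each orbit $\tau$ of finite exponent. The only proper face relations among these simplices are between special ones. So the complex is a direct sum $P_* \oplus Q_*$, where $P_*$ is spanned by the non-special simplices and has zero differential, and $Q_*$ is spanned by the special simplices. By \eqref{eq:dim}, \eqref{eq:series} and \eqref{eq:orders},
\[\dim \bigl( \vN(G) \otimes_{\C[G]} P_n \bigr) = \sum_{j \geq 1} p^{-k_{n,j}} = x_n \qquad (n \in I).\]
For the remaining $n \geq 2$, we have $P_n = 0$ and $x_n = 0$.

The complex $Q_*$ is non-zero only in the degenerate case. It consists of free modules in degrees $d$ and $d-1$, with bases the vertices and the edges of $\Lambda$. Each $(d-1)$-simplex of $\widetilde M_*$ occurs in the boundary of exactly two $d$-simplices, with opposite signs. So $Q_*$ is, up to reindexing, the cochain complex of $\Lambda$ with local coefficients $\C[G]$. Since $\Lambda$ is homotopy equivalent to a circle representing $t$, the complex $Q_*$ is chain homotopy equivalent to the map $\C[G] \to \C[G]$ given by multiplication by $1 - t$. As $t$ has infinite order in $G$, this map is injective on $\vN(G)$, and so its cokernel there has dimension zero. Hence $Q_*$ contributes nothing, and Proposition~\ref{homology}(3) gives $\betti_n(G) = x_n$ for all $n \geq 2$.
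\end{proof}

\begin{remark}
As in \cite{FFS}, the groups have torsion and are not finitely presented. The second feature cannot be avoided, since a finitely presented lacunary hyperbolic group is hyperbolic \cite[Appendix]{OOS}, and an infinite hyperbolic group is not simple.
\end{remark}

\section{The obstruction in dimension two}

It remains to prove Theorem~\ref{obstruction}. The argument plays the regular representation against the trivial one in $K$-theory. Comparisons of this kind are familiar from the study of Kazhdan projections \cite{HLS, LNP}. We rely on the following result.

\begin{theorem}[\cite{lafforgue, MY}]
\label{K theory}
If $\Gamma$ is a hyperbolic group, then the inclusion $\ell^1(\Gamma) \to C^*_r(\Gamma)$ induces an isomorphism on $K_0$.
\end{theorem}

Indeed, the cited papers show that the Bost and Baum--Connes assembly maps for $\Gamma$ are both isomorphisms, and the inclusion intertwines them. The augmentation $\varepsilon \colon \C[\Gamma] \to \C$ extends to $\ell^1(\Gamma)$. So if two idempotent matrices over $\C[\Gamma]$ have the same class in $K_0(C^*_r(\Gamma))$, then their images under $\varepsilon$ have the same rank.

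To pass from a lacunary hyperbolic group to a hyperbolic one, we need to compare operator norms. For a matrix $a$ over a complex group ring, $\|a\|$ denotes its norm in the regular representation. The next lemma uses rapid decay for hyperbolic groups \cite{jolissaint, harpe}. We repeat the centroid proof of rapid decay \cite{sapir} in order to track the constants. Deducing convergence of norms from it is a known device, see \cite{LM}, and compare \cite{AFS} for lacunary hyperbolic groups.

\begin{lemma}
\label{norms}
Every lacunary hyperbolic group $G$ is the colimit of a sequence of epimorphisms of hyperbolic groups $G_i$ with the following property. If $a$ is a matrix over some $\C[G_j]$, with images $a_i$ over $\C[G_i]$ for $i \geq j$ and $a_\infty$ over $\C[G]$, then
\[\limsup_{i \to \infty} \|a_i\| \leq \|a_\infty\|.\]
\end{lemma}

\begin{proof}
First let $\Gamma$ be a group with $n$ generators whose Cayley graph has $\delta$-slim triangles, where $\delta \in \N$. We claim that every $\varphi \in \C[\Gamma]$ supported in the ball of radius $r$ satisfies
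\begin{equation}
\label{eq:RD}
\|\varphi\| \leq \kappa^{3/2} \|\varphi\|_2, \qquad \text{where } \kappa \coloneqq (r + \delta + 2)(2n+1)^{\delta+1}.
\end{equation}
For $z \in \Gamma$ fix a geodesic $[1,z]$, and let $\Omega(z)$ be the set of elements of length at most $r$ within distance $\delta+1$ of one of its vertices. Then $|\Omega(z)| \leq \kappa$. Let $x, y \in \Gamma$ with $|x| \leq r$. Some vertex $u$ of $[1,x]$ is within distance $\delta+1$ of a vertex of $[1,xy]$ and of a vertex of $x[1,y]$. Setting $v \coloneqq x^{-1}u$ and $w \coloneqq u^{-1}xy$, we get
\[x = uv^{-1}, \quad y = vw, \quad xy = uw, \qquad u \in \Omega(x) \cap \Omega(xy), \quad v \in \Omega(y).\]
Given $\xi, \eta \in \ell^2(\Gamma)$, define matrices indexed by $\Gamma \times \Gamma$ by
\[A_{u,v} = |\varphi(uv^{-1})| \mathbf 1_{u \in \Omega(uv^{-1})}, \qquad B_{v,w} = |\xi(vw)| \mathbf 1_{v \in \Omega(vw)}, \qquad C_{w,u} = |\eta(uw)| \mathbf 1_{u \in \Omega(uw)}.\]
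Their Hilbert--Schmidt norms are at most $\kappa^{1/2}$ times $\|\varphi\|_2$, $\|\xi\|_2$ and $\|\eta\|_2$ respectively. So
\[|\langle \varphi \xi, \eta \rangle| \leq \sum_{u,v,w} A_{u,v}B_{v,w}C_{w,u} \leq \kappa^{3/2} \|\varphi\|_2 \|\xi\|_2 \|\eta\|_2,\]
which proves \eqref{eq:RD}.

If $G$ is hyperbolic we use the constant sequence. Otherwise take $G_i$, $\delta_i$ and $r_i$ as in Theorem~\ref{lacunary}. Each ball eventually stabilises, so $r_i \to \infty$, and we may assume that $\delta_i \in \N$. The injectivity radius of $G_i \to G$ is $\min_{l \geq i} r_l$. It is finite, and equal to $r_i$ for infinitely many $i$. We pass to the subsequence of these indices.

Suppose that $a^*a$ is an $m \times m$ matrix with entries supported in the ball of radius $L \geq 1$, and let $k_i \coloneqq \lfloor r_i/L \rfloor$. The entries of $(a_i^*a_i)^{k_i}$ are supported in a ball that injects into $G$, so their $\ell^2$-norms are at most $\|a_\infty\|^{2k_i}$. By \eqref{eq:RD},
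\[\|a_i\|^{2k_i} = \|(a_i^*a_i)^{k_i}\| \leq m^2 \kappa_i^{3/2} \|a_\infty\|^{2k_i},\]
where $\log \kappa_i = O(\delta_i + \log r_i) = o(k_i)$. Taking $2k_i$-th roots concludes the proof.
\end{proof}

In the next lemma, elements of free left modules are row vectors, and matrices act on them from the right.

\begin{lemma}
\label{idempotent}
Let $G$ be an infinite group with property $(T)$ such that $\cd_\Q(G) \leq 2$ and $\betti_2(G) = 0$. Then there are an integer $n$ and an idempotent matrix $f$ over $\C[G]$, such that $f$ is equivalent to the identity matrix $1_n$ over $C^*_r(G)$, while $\varepsilon(f)$ has rank at least $n+1$.
\end{lemma}

\begin{proof}
Let $s_1, \ldots, s_n$ generate $G$, and let $D$ be the column with entries $s_j - 1$. There is an exact sequence
\[0 \to P \to \C[G]^n \xrightarrow{\ D\ } \C[G] \to \C \to 0,\]
in which $P$ is projective because $\cd_\Q(G) \leq 2$.

For a finite matrix $E$ with rows in $P$, consider the positive element $\Delta_E \coloneqq DD^* + E^*E$ of $M_n(C^*_r(G))$. We claim that some $\Delta_E$ is invertible. Otherwise, the sets of states vanishing on the various $\Delta_E$ are non-empty, compact, and have the finite intersection property, so some state vanishes on all of them. The GNS construction gives a unitary representation $(\pi, \mathcal H)$ of $G$ and a non-zero column $\xi \in \mathcal H^n$ with $\pi(D)^*\xi = 0$ and $\pi(v)\xi = 0$ for all $v \in P$. This is a non-zero $1$-cocycle orthogonal to all coboundaries. It contradicts the vanishing of $H^1(G; \mathcal H)$ given by the Delorme--Guichardet theorem \cite[Theorem 2.12.4]{BHV}.

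Fix such an $E$, and let $\cA$ be either $C^*_r(G)$ or $\vN(G)$. The sequence
\begin{equation}
\label{eq:exact}
\cA \otimes_{\C[G]} P \to \cA^n \xrightarrow{\ D\ } \cA \to 0
\end{equation}
is exact. On the right, this holds because $G$ is non-amenable, so that $D^*D$ is invertible. In the middle, note that $ED = 0$, so $\Delta_E$ commutes with $E^*E$. If $vD = 0$, then $v = vE^*E\Delta_E^{-1} = (v\Delta_E^{-1}E^*)E$ lies in the image of the first map.

For $\cA = \vN(G)$, the kernel of the first map is $H_2(G; \vN(G))$. It has dimension zero and is contained in a projective module. Now $\vN(G)$ is semihereditary, and non-zero finitely generated projective $\vN(G)$-modules have positive dimension \cite[Chapter 6]{luck}, so this kernel is zero. Thus $\vN(G) \otimes_{\C[G]} P$ is a direct summand of $\vN(G)^n$, and is finitely generated. Write $P$ as a direct summand of a free $\C[G]$-module. The finitely many generators of $\vN(G) \otimes_{\C[G]} P$ involve only finitely many coordinates, hence so does $P$. So $P$ is finitely generated, say $P \cong \C[G]^m e$ for an idempotent matrix $e$.

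Since $C^*_r(G)^m e \subset \vN(G)^m e$, the first map in \eqref{eq:exact} is injective for $\cA = C^*_r(G)$ as well. The sequence splits, so $f \coloneqq e \oplus 1$ is equivalent to $1_n$ over $C^*_r(G)$. On the other hand, the cokernel of $\C \otimes_{\C[G]} P \to \C^n$ is $H_1(G;\C)$, which vanishes by property $(T)$. So $\varepsilon(e)$ has rank at least $n$, and $\varepsilon(f)$ has rank at least $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{obstruction}]
Suppose that $\betti_2(G) = 0$, and let $f$ and $n$ be as in Lemma~\ref{idempotent}. There are matrices $u = fu$ and $v = vf$ over $C^*_r(G)$ with $uv = f$ and $vu = 1_n$. Approximating them, we find matrices $u, v$ over $\C[G]$ such that
\[f^2 = f, \qquad u = fu, \qquad v = vf, \qquad \|uv - f\| < 1, \qquad \|vu - 1_n\| < 1.\]
Write $G$ as a colimit of hyperbolic groups $G_i$ as in Lemma~\ref{norms}. Lift $f, u, v$ to $\C[G_0]$, and let $f_i, u_i, v_i$ be the images of the lifts over $\C[G_i]$. For large $i$ these satisfy the three equalities, because $\C[G]$ is the colimit of the $\C[G_i]$. They also satisfy the two inequalities, by Lemma~\ref{norms}.

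Fix such an $i$, and work over $C^*_r(G_i)$. By the Neumann series, $v_iu_i$ is invertible, and $u_iv_i$ is invertible in the corner algebra with unit $f_i$. So $f_i$ and $1_n$ have the same class in $K_0(C^*_r(G_i))$. By Theorem~\ref{K theory}, the matrix $\varepsilon(f_i) = \varepsilon(f)$ has rank $n$. This contradicts Lemma~\ref{idempotent}.
\end{proof}

\end{document}
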